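\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Inverse mean curvature flow in rank one spaces]{Inverse mean curvature flow in the complex, quaternionic and octonionic hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time behavior of the inverse mean curvature flow in these spaces, with no symmetry assumption on the initial data. A star-shaped mean convex hypersurface can become singular in finite time, but every weak flow is eventually smooth and has a sub-Riemannian limiting shape. A modified Hawking mass is monotone along the flow and yields a sharp Willmore inequality.
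\end{abstract}

\maketitle

\section{Introduction}
Let $(X,\bar g)$ be $\mathbb{CH}^l$ or $\mathbb{HH}^l$ with $l\geq 2$, or the Cayley plane $\mathbb{OH}^2$, with sectional curvatures in $[-4,-1]$. In polar coordinates $(r,\theta)$ about a point $o$,
\[\bar g=dr^2+\sinh^2r\,(\sigma_h+\cosh^2r\,\sigma_v).\]
Here $\sigma=\sigma_h+\sigma_v$ is the round metric on the unit sphere $S\subset T_oX$, split along the Hopf fibration. The fibers have dimension $k\in\{1,3,7\}$ and the horizontal distribution has rank $m\geq2$. Put $n=m+k$ and $Q=m+2k$. The sphere of radius $r$ has area and mean curvature
\[a(r)=|S|\sinh^nr\cosh^kr,\qquad h(r)=n\coth r+k\tanh r.\]
A hypersurface is \emph{star-shaped} if it is a smooth radial graph over $S$, and \emph{mean convex} if $H>0$. Throughout, $\Omega\subset X$ is a nonempty bounded open set with smooth boundary, and $\Sigma_t$ is the weak inverse mean curvature flow of Huisken and Ilmanen \cite{HI1} starting from $\partial\Omega$. We prove:

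\begin{theorem}\label{main}
For large $t$, the flow $\Sigma_t$ is smooth and consists of mean convex radial graphs $r=\rho(\theta,t)$. As $t\to\infty$, $\rho-t/Q$ converges in $C^\infty(S)$ to a function $f$. Hence the rescaled induced metrics $e^{-2t/Q}g_t$ converge to the sub-Riemannian metric $\frac14e^{2f}\sigma_h$, in the sense that their inverses converge smoothly. Up to additive constants, the limits $f$ that arise from star-shaped mean convex initial data are dense in $C^0(S)$.
\end{theorem}

The weak flow is needed even for star-shaped data.

\begin{theorem}\label{singular}
Each of the spaces $X$ contains a closed star-shaped mean convex hypersurface whose smooth inverse mean curvature flow exists only for a finite time.
\end{theorem}

The deviation of the limiting shape from a round one is measured by
\[\mathcal Y(f)=\Big(\fint_Se^{Qf}\Big)^{-\frac{Q-2}{Q}}\fint_Se^{(Q-2)f}\Big(1+\frac{Q-2}{m}|\nabla_hf|^2\Big),\]
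where $\nabla_h$ is the horizontal gradient and $\fint$ is the average. The sharp Folland--Stein--Sobolev inequality, moved to $S$ by the Cayley transform, says that
\begin{equation}\label{sobolev}\mathcal Y(f)\geq1\quad\text{for all }f\in C^\infty(S).\end{equation}
See \cite{JL}, \cite{IMV} and \cite{CLZ} for $k=1,3,7$ respectively, and \cite{Yang} for a uniform proof. Let $\Omega^*$ be the strictly outward minimizing hull of $\Omega$. If $\Omega$ is outward minimizing, then $|\partial\Omega^*|=|\partial\Omega|$.

\begin{theorem}\label{willmore}
Define $s$ by $a(s)=|\partial\Omega^*|$. Then
\[\int_{\partial\Omega}H^2\,d\mu\geq a(s)h(s)^2+Q\,a(s)|h'(s)|\,(\mathcal Y(f)-1).\]
In particular $\int_{\partial\Omega}H^2d\mu\geq a(s)h(s)^2$, and equality holds here only for geodesic balls.
\end{theorem}

In Euclidean and real hyperbolic space, star-shaped mean convex hypersurfaces flow smoothly for all time \cite{Ge1,Urbas,Ge2}. Following an example of Neves \cite{Neves}, Hung and Wang \cite{HW} showed that the hyperbolic limit need not be round. Pipoli proved long-time existence, convergence to a sub-Riemannian metric and the existence of non-round limits in $\mathbb{CH}^l$ \cite{Pi1} and $\mathbb{HH}^l$ \cite{Pi2}; see also \cite{KS}. His theorems require the hypersurface to be invariant under the Hopf action of $S^1$ or $S^3$. To our knowledge the problem without this invariance has remained open. Theorems \ref{main} and \ref{singular} settle it: long-time smooth existence fails, while the asymptotic picture holds for all initial data. Eventual smoothness of the weak flow is known in Euclidean space \cite{HI2} and in real hyperbolic space \cite{Harvie}; see also \cite{BEM}. The hyperbolic proofs use reflections in hyperplanes, which $X$ does not have. We compare the flow with its rotated copies instead.

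We take two ideas from \cite{HW}. One is to rescale a Hawking-type mass so that its limit is a nontrivial functional of the shape at infinity. The other is to control that shape by starting the flow from a distant radial graph. The obstacle in $X$ is that geodesic spheres are not umbilic, so $|A|^2\geq H^2/n$ is never sharp on them. We replace this inequality by a divergence identity, with a multiplier that depends on the area. Estimating the limit by a Sobolev inequality at infinity is the strategy of \cite{BHW}. The real hyperbolic analogue of the Willmore inequality, for star-shaped mean convex hypersurfaces, is due to Hu \cite{Hu}.

Kalaj \cite{Kalaj} recently proved that geodesic balls are isoperimetric in $X$. Our proofs do not use this. Since $ah^2$ is increasing, his theorem and Theorem \ref{willmore} together show that balls uniquely minimize $\int H^2$ among all smooth bounded domains of a given volume.

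\section{A modified Hawking mass and its monotonicity}
For a unit vector $V$, let $\pi_V$ be the orthogonal projection onto the complex, quaternionic or Cayley line through $V$. It has rank $k+1$, and $\pi_{V'}=\pi_V$ for every unit vector $V'$ in that line. Write the curvature tensor of $X$ as $R_{-1}-P$, where $R_{-1}$ is the tensor of constant curvature $-1$. Then $P$ is parallel and
\[P(W,V,W,V)=3\big(|\pi_VW|^2-\langle V,W\rangle^2\big).\]
The symmetry of $P$ gives $|\pi_VW|=|\pi_WV|$ for unit vectors. Summing over an orthonormal basis of a line, and over an orthonormal basis $\{e\}$ of the tangent space, we get
\begin{equation}\label{lines}\tr(\pi_V\pi_W)=(k+1)|\pi_VW|^2,\qquad\sum_e\pi_e=(k+1)\,\mathrm{Id}.\end{equation}

Let $\Sigma$ be a hypersurface with unit normal $\nu$ and shape operator $A=\bar\nabla\nu$. Let $E$ be the restriction of $\pi_\nu$ to $T\Sigma$, and set
\[k\alpha=\tr(EA),\qquad m\beta=H-k\alpha,\qquad\mathring A=A-\alpha E-\beta(I-E).\]
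Thus $|A|^2=k\alpha^2+m\beta^2+|\mathring A|^2$. The sphere of radius $s$ has $\mathring A=0$, $\beta=\coth s$ and $\alpha=\coth s+\tanh s$. In an orthonormal frame $e_i$ of $\Sigma$, with the index $0$ standing for $\nu$, define a tangent vector field by $Z_j=A_{il}P_{i0lj}$. For $k=1$, the next lemma amounts to the classical Bochner--Yano formula for the field $J\nu$.

\begin{lemma}\label{identity}
We have $\Div Z\geq3km(1+\beta^2-\alpha\beta)-3|\mathring A|^2$. At points where $\mathring A=0$, equality holds and $Z=0$.
\end{lemma}
\begin{proof}
Since $P$ is parallel and $P_{i0l0}=3E_{il}$,
\[\Div Z=(\nabla_jA_{il})P_{i0lj}+A_{il}A_{jp}P_{iplj}+3\tr(EA^2)-3H\tr(EA).\]
As $P_{i0lj}$ is skew in $l,j$, the Codazzi equation turns the first term into a fixed multiple of $\sum P_{i0lj}^2$. This is a constant $c_0$, because isometries act transitively on unit vectors. Choose $e_i$ with $Ae_i=\kappa_ie_i$ and put $\Pi=\sum\kappa_i\pi_{e_i}$. By \eqref{lines},
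\begin{equation}\label{divZ}\Div Z=c_0+3\Big(\frac{|\Pi|^2}{k+1}-|A|^2+\tr(EA^2)-k\alpha H\Big).\end{equation}
Also by \eqref{lines}, $\tr(\Pi\pi_\nu)=(k+1)k\alpha$ and $\tr(\Pi(\mathrm{Id}-\pi_\nu))=(k+1)m\beta$. Projecting $\Pi$ onto the span of $\pi_\nu$ and $\mathrm{Id}-\pi_\nu$ gives
\[\frac{|\Pi|^2}{k+1}\geq k^2\alpha^2+(k+1)m\beta^2.\]
Moreover $\tr(EA^2)\geq k\alpha^2$. So the bracket in \eqref{divZ} is at least $km(\beta^2-\alpha\beta)-|\mathring A|^2$.

If $\mathring A=0$, then $\Pi=k\alpha\pi_\nu+(k+1)\beta(\mathrm{Id}-\pi_\nu)$ and both estimates are equalities. In this case $Z=0$. Indeed $\sum_iP_{i0ij}=0$ because $X$ is Einstein, and $P(V,\nu,V,e_j)=3\langle\pi_V\nu,e_j\rangle=0$ for a unit vector $V$ in the range of $E$. Evaluating \eqref{divZ} on a geodesic sphere now gives $c_0=3km$.
\end{proof}

Fix $s>0$ and set
\[\tau=\tanh^2s,\qquad\lambda=\frac{2\tau}{n-k\tau},\qquad b=\frac{n-k\tau^2}{n^2-k^2\tau^2},\qquad c=k(1-kb).\]
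Then $0<\lambda<2/m\leq1$ and $c>0$. We have the identity
\[k\alpha^2+m\beta^2-\lambda km(\alpha\beta-\beta^2)=b(k\alpha+m\beta)^2+c\big(\alpha-(1+\tau)\beta\big)^2.\]
To check it, note that the two sides have the same gradient at $(\alpha,\beta)=(1+\tau,1)$ and the same coefficient of $\alpha^2$. Write $\mathcal D=c(\alpha-(1+\tau)\beta)^2+(1-\lambda)|\mathring A|^2$ and $\Ric=\Ric(\nu,\nu)$, which is a constant. Lemma \ref{identity} gives
\[|A|^2+\Ric+\tfrac\lambda3\Div Z\geq bH^2+\lambda km+\Ric+\mathcal D.\]
On the sphere of radius $s$ this is an equality, and the left side is $-h'(s)$. Therefore every closed hypersurface satisfies
\begin{equation}\label{key}\int_\Sigma(|A|^2+\Ric)\,d\mu\geq\int_\Sigma\big(-h'(s)+b(H^2-h(s)^2)+\mathcal D\big)\,d\mu.\end{equation}

From now on $s$ is determined by $a(s)=|\Sigma|$. We define the modified Hawking mass
\[\tilde m(\Sigma)=\frac1{|h'(s)|}\Big(h(s)^2-\fint_\Sigma H^2\,d\mu\Big).\]
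Along a smooth inverse mean curvature flow, $ds/dt=1/h$ and
\begin{equation}\label{evolH}\frac{\partial H}{\partial t}=-\Delta\frac1H-\frac{|A|^2+\Ric}{H}.\end{equation}
Hence $W(t)=\int_{\Sigma_t}H^2d\mu$ satisfies
\[W'=W-2\int_{\Sigma_t}\Big(|A|^2+\Ric+\frac{|\nabla H|^2}{H^2}\Big)d\mu.\]
From $h'=-(1-\tau)(n-k\tau)/\tau$ we compute
\begin{equation}\label{model}\frac d{dt}(ah^2)=ah^2+2ah',\qquad\frac d{dt}(a|h'|)=(1-2b)\,a|h'|.\end{equation}
Combining these formulas with \eqref{key} proves the following.

\begin{proposition}\label{monotone}
Along a smooth inverse mean curvature flow of closed hypersurfaces in $X$,
\[\frac d{dt}\tilde m(\Sigma_t)\geq\frac2{|h'(s)|}\fint_{\Sigma_t}\Big(\frac{|\nabla H|^2}{H^2}+\mathcal D\Big)d\mu\geq0.\]
\end{proposition}

\subsection{The weak flow}
The function $\log a(r)$ is a proper smooth solution of
\[\mathcal E[u]:=\Div\frac{\bar\nabla u}{|\bar\nabla u|}-|\bar\nabla u|=0\]
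on $X\setminus\{o\}$, so the theory of \cite[Sections 1--3]{HI1} applies. We use the following facts from it.

(a) There is a proper Lipschitz function $u\geq0$ on $X\setminus\Omega$, zero on $\partial\Omega$, which minimizes $w\mapsto\int(|\bar\nabla w|+w|\bar\nabla u|)$ among Lipschitz perturbations of $u$ with compact support in $X\setminus\bar\Omega$. We put $\Omega_t=\Omega\cup\{u<t\}$ and $\Sigma_t=\partial\Omega_t$.

(b) If $u_1,u_2$ are proper weak solutions outside a compact set and $u_1\leq u_2$ on its boundary, then $u_1\leq u_2$ outside it. Smooth solutions with nonzero gradient are weak solutions.

(c) The sets $\Omega_t$ minimize perimeter minus $\int|\bar\nabla u|$, so they are almost minimizers of perimeter, uniformly in $t$. Thus $\Sigma_t$ is $C^{1,\gamma}$ outside a closed singular set of dimension at most $n-7$. For almost every $t$ its weak mean curvature is $|\bar\nabla u|$, and so its regular part is locally $W^{2,p}$ for all $p<\infty$.

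(d) $|\Sigma_t|=e^t|\partial\Omega^*|$, where $\Omega^*$ is the interior of $\bigcap_{t>0}\Omega_t$. The boundary $\partial\Omega^*$ is minimal away from $\partial\Omega$, and $\int_{\partial\Omega^*}H^2\leq\int_{\partial\Omega}H^2$.

We also need the growth formula of \cite{HI1} in all dimensions. This is \cite[Theorem 1.1]{BPP}, with their parameters $p=1$ and $\alpha=2$. It states that $A\in L^2(\Sigma_t)$ for almost every $t$, and that
\begin{equation}\label{growth}\int_0^\infty\chi'W\,dt+\chi(0)\int_{\partial\Omega}H^2d\mu\geq\int_0^\infty\chi\Big(2\int_{\Sigma_t}(|A|^2+\Ric)\,d\mu-W\Big)dt\end{equation}
for every Lipschitz $\chi\geq0$ with compact support in $[0,\infty)$. Here we have dropped a nonnegative gradient term and used (d).

For almost every $t$, the identity \eqref{divZ} holds weakly on the regular part of $\Sigma_t$, by local smooth approximation in $W^{2,p}$. The area of $\Sigma_t$ in a ball of radius $\epsilon\leq1$ is $O(\epsilon^n)$. Hence there are cutoff functions $\eta_j\to1$ that vanish near the singular set and satisfy $\int|\nabla\eta_j|^2\to0$. Since $Z\in L^2$, the integral of $\Div Z$ vanishes, and \eqref{key} holds on $\Sigma_t$. Apply \eqref{growth} to $\chi/(a|h'|)$ and use \eqref{key} and \eqref{model}. The result is
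\begin{equation}\label{weakmono}-\int_0^\infty\chi'\,\tilde m(\Sigma_t)\,dt-\chi(0)\,\tilde m_0\geq\int_0^\infty\frac{2\chi}{|h'|}\fint_{\Sigma_t}\mathcal D\,d\mu\,dt,\end{equation}
where $\tilde m_0=\big(ah^2-\int_{\partial\Omega}H^2\big)/(a|h'|)$, evaluated at the radius $s$ with $a(s)=|\partial\Omega^*|$.

\section{The limiting shape}
Let $D$ denote differentiation on $(S,\sigma)$. For a function $w(r,\theta)$ put
\[Y=\frac1{\sinh^2r}\Big(\nabla_hw+\frac{\nabla_vw}{\cosh^2r}\Big),\qquad q=|Y|_{\bar g}^2.\]
Then $|\bar\nabla w|^2=w_r^2+q$, and the mean curvature of the level sets of $w$ is
\begin{equation}\label{polar}\Div\frac{\bar\nabla w}{|\bar\nabla w|}=(h+\partial_r)\frac{w_r}{\sqrt{w_r^2+q}}+\Div_\sigma\frac Y{\sqrt{w_r^2+q}}.\end{equation}

\begin{proposition}\label{limit}
If $\Sigma_t$ are radial graphs of $\rho=t/Q+f+o(1)$, with the error small in $C^2(S)$, then $\tilde m(\Sigma_t)\to Q(1-\mathcal Y(f))$.
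\end{proposition}
\begin{proof}
We have $h(r)=Q+2me^{-2r}+O(e^{-4r})$ and $|h'(r)|=4me^{-2r}+O(e^{-4r})$. Formula \eqref{polar} with $w=r-\rho$ gives
\[H=Q+e^{-2\rho}\big(2m-2(Q-2)|\nabla_hf|^2-4\Div_\sigma\nabla_hf+o(1)\big).\]
The area element is $2^{-Q}e^{Q\rho}(1+o(1))\,d\mu_\sigma$, so $e^{Qs}=e^t(\fint_Se^{Qf}+o(1))$. Integration by parts yields
\[\fint_{\Sigma_t}H^2d\mu=Q^2+4Qme^{-2s}(\mathcal Y(f)+o(1)).\]
Since $h(s)^2=Q^2+4Qme^{-2s}(1+o(1))$, the claim follows.
\end{proof}

We prepare the proof of Theorem \ref{main} with three lemmas. The first is the known fact that weak solutions are viscosity solutions.

\begin{lemma}\label{touch}
Let $w$ be $C^2$ near $p\notin\bar\Omega$, with $\bar\nabla w(p)\neq0$. If $u-w$ has a local maximum at $p$, then $\mathcal E[w](p)\geq0$. If it has a local minimum, then $\mathcal E[w](p)\leq0$.
\end{lemma}
\begin{proof}
After adding a quartic term to $w$ we may assume the extremum is strict. For a suitable constant $c_1$ near the extreme value, $\phi=u-w-c_1$ has one sign on a small neighborhood $U$ of $p$ and vanishes on $\partial U$. Compare $u$ with the function equal to $w+c_1$ on $U$. With $N=\bar\nabla w/|\bar\nabla w|$, (a) gives
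\[\int_U|\bar\nabla w|\geq\int_U(1+\phi)|\bar\nabla u|\geq\int_U(1+\phi)\langle\bar\nabla w+\bar\nabla\phi,N\rangle.\]
Thus $\int_U\phi\,\big((1+\frac\phi2)\Div N-|\bar\nabla w|\big)\geq0$. Let $U$ shrink to $p$.
\end{proof}

Fix a ball $B_{R_0}$ about $o$ that contains $\bar\Omega$. By (b), $u-\log a(r)$ is bounded outside this ball.

\begin{lemma}\label{barrier}
For each $\Lambda$ there is a constant $C$ with the following property. Let $\varphi\in C^2(S)$ satisfy $|D\varphi|\leq\Lambda$, and put $M=1+\sup|D^2\varphi|$. Suppose that $R\geq1$ and $CMe^{-2R}\leq1$, and that $U$ is a bounded open set containing $\Omega\cup B_R$. Then on $X\setminus U$,
\[|u-\log a(r)-\varphi|\leq\sup_{\partial U}|u-\log a(r)-\varphi|+CMe^{-2R}.\]
\end{lemma}
\begin{proof}
For $0<\eta<1$ let $w_\pm=\log a(r)+\varphi\pm\int_R^r(CMe^{-2x}+\eta)\,dx$. For $r\geq R$ we have $\partial_rw_\pm\geq Q-2\geq2$, and $\partial_r^2w_\pm$ is bounded. By \eqref{polar},
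\[\mathcal E[w_\pm]=\mp(CMe^{-2r}+\eta)+O(Me^{-2r}),\]
where the implied constant depends only on $\Lambda$ and $X$. So $\mathcal E[w_+]<0<\mathcal E[w_-]$ if $C$ is large. The function $u-w_+$ tends to $-\infty$ at infinity, and by Lemma \ref{touch} its maximum lies on $\partial U$. Likewise the minimum of $u-w_-$ lies on $\partial U$. Let $\eta\to0$.
\end{proof}

The last lemma adapts the method of \cite{HI2}. In place of the Euclidean support function we use $v=\langle\partial_r,\nu\rangle$, which is useful only when it is close to $1$.

\begin{lemma}\label{smoothing}
Given $C_0$, there are $\epsilon,t_0\in(0,1)$ and $C_1\geq1$ with the following property. Let $\Sigma\subset\{r\geq2\}$ be a radial graph of class $W^{2,p}$ for all $p<\infty$, with $0\leq H\leq C_0$ and $v\geq1-\epsilon/4$. Then there is a smooth inverse mean curvature flow of radial graphs $\Sigma'_t$, $0<t\leq t_0$, that tends uniformly to $\Sigma$ as $t\to0$ and satisfies
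\[v\geq1-\epsilon,\qquad C_1^{-1}\sqrt t\leq H\leq C_1.\]
For $t\geq t'>0$, the curvature and its derivatives have bounds that depend only on $t'$, $C_0$ and the order.
\end{lemma}
\begin{proof}
First suppose that $\Sigma\subset\{r\geq1\}$ is smooth, with $0<H\leq2C_0$ and $v\geq1-\epsilon/2$. Run the smooth flow for as long as $v\geq1-\epsilon$. The maximum principle for \eqref{evolH} bounds $H$ from above. Put $\psi=1/H$, $\mathcal L=\partial_t-\psi^2\Delta$ and $B=\bar\nabla^2r$. Let $B^\top$ be the restriction of $B$ to the hypersurface, and let $\mathcal U=|A-B^\top|^2$. Since $X$ is Einstein, $\Div A=\nabla H$, and a direct computation gives
\[\mathcal Lv=\psi^2\Big(v|A|^2-2\langle A,B^\top\rangle+2HB(\nu,\nu)-\sum_i(\bar\nabla_{e_i}B)(e_i,\nu)\Big).\]
The tensors $B$ and $\bar\nabla B$ are bounded on $\{r\geq1\}$, and $B(\partial_r,\cdot)=0$. Hence $B(\nu,\nu)=O(\epsilon)$, and the last sum equals $-|B^\top|^2+O(\sqrt\epsilon)$. For small $\epsilon$, this and \eqref{evolH} give
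\[\mathcal Lv\geq\psi^2\big(\tfrac12\mathcal U-C\sqrt\epsilon\big),\qquad\mathcal L\log\psi\leq\psi^2\big(|\nabla\log\psi|^2+2\,\mathcal U+C\big),\]
where $C$ depends only on $X$.

Since $\tr B^\top\geq3Q/4$, we have $\mathcal U\geq Q^2/(16n)$ wherever $H\leq Q/2$. At such points $\mathcal Lv\geq\psi^2\mathcal U/4$ if $\epsilon$ is small. At all other points $\psi\leq2/Q$, so $\mathcal Lv\geq-C$ everywhere. Thus $v\geq1-\epsilon$ persists up to a definite time $t_0$.

Next let $G=\psi/(v-1+2\epsilon)$. At a spatial maximum of $G$ the gradient terms in $\mathcal L\log G$ cancel. If $H\leq Q/2$ there and $\epsilon$ is small, then
\[\partial_t\log G\leq\psi^2\Big(2\,\mathcal U+C-\frac{\mathcal U}{8\epsilon}\Big)\leq-\psi^2\leq-\epsilon^2G^2.\]
Otherwise $G\leq2/(Q\epsilon)$. With $\epsilon$ now fixed, it follows that $\psi\leq C_1t^{-1/2}$ for $t\leq t_0$.

In normal coordinate balls of a fixed size, the hypersurfaces are graphs with bounded gradient and bounded $H$. Elliptic theory gives uniform $C^{1,\gamma}$ and $W^{2,p}$ bounds. For $t\geq t'/2$, $\psi$ is bounded and solves the uniformly parabolic equation $\mathcal L\psi=\psi^3(|A|^2+\Ric)$, whose right side is bounded in every $L^p$. The Krylov--Safonov estimate makes $\psi$ H\"older continuous. Elliptic and then parabolic Schauder estimates bound all derivatives of the graphs. In particular the flow exists up to time $t_0$.

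For general $\Sigma$ we approximate as in \cite[Lemma 2.6]{HI2}. Approximate its radial function in $W^{2,p}$, $p$ large, by smooth functions, and evolve their graphs by mean curvature flow with time parameter $x$. These flows exist for a common time, with uniform $C^{1,\gamma}$ bounds and $|A|^2\leq Cx^{\gamma-1}$. Their mean curvatures solve $\partial_xH=\Delta H+(|A|^2+\Ric)H$, and the potential is bounded by an integrable function $K(x)$. The $L^p$ norms of $H_-$ and $(H-C_0e^{\int_0^xK})_+$ therefore grow by at most a fixed factor, and initially they tend to zero. So the limiting flow has $0\leq H\leq2C_0$ for small $x$. As $X$ has no closed minimal hypersurface, the strong maximum principle gives $H>0$ for $x>0$. These smooth hypersurfaces tend to $\Sigma$ in $C^1$ as $x\to0$. Apply the first part to them and take a subsequential limit. The limit attains $\Sigma$ uniformly because the speed is at most $C_1t^{-1/2}$.
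\end{proof}

\subsection{Proof of Theorem \ref{main}}
\emph{Step 1: a continuous limit.} Let $\Phi$ be an isometry fixing $o$. Both $u$ and $u\circ\Phi$ are proper weak solutions outside $B_{R_0}$, and on $\partial B_{R_0}$ they differ by at most $C\operatorname{dist}(\Phi,\mathrm{id})$. By (b), the same bound holds everywhere outside $B_{R_0}$. These isometries act transitively on $S$. Hence the functions $u(r,\cdot)$, $r\geq R_0$, are uniformly Lipschitz on $(S,\sigma)$.

For large $R$, let $\varphi$ be a mollification of $u(R,\cdot)-\log a(R)$ at scale $e^{-R}$. Lemma \ref{barrier} applies with $U=B_R$, a fixed $\Lambda$, and $M\leq Ce^R$. It shows that $u(r,\theta)-\log a(r)$ oscillates by at most $Ce^{-R}$ on $r\geq R$, for each $\theta$. So there is a Lipschitz function $F$ on $S$ with
\begin{equation}\label{C0}u=\log a(r)+F(\theta)+O(e^{-r}).\end{equation}

\emph{Step 2: smoothness.} Let $t_j\to\infty$ and $p_j\in\Sigma_{t_j}$. On balls of fixed radius about $p_j$, \eqref{C0} gives $u-t_j=Q(r-r(p_j))+o(1)$. After isometries that move $p_j$ to a fixed point, a subsequence of the sets $\Omega_{t_j}$ converges locally to a horoball. By (c) and the regularity theorem for almost minimizers (see \cite{Tamanini}), their boundaries converge in $C^1$. So for large $T$, $\Sigma_T$ is a $C^{1,\gamma}$ radial graph with $v\geq1-o(1)$. For almost every large $T$ it therefore satisfies the hypotheses of Lemma \ref{smoothing}, with $C_0=\sup|\bar\nabla u|$.

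Let $\mathcal S$ be the shell between $\Sigma_T$ and $\Sigma'_{t_0}$, and define $u'=T+t$ on $\Sigma'_t$. Then $u'$ is a smooth solution inside $\mathcal S$, with $0<|\bar\nabla u'|\leq C_1$, and $u'=u=T$ on $\Sigma_T$. The radial width of $\mathcal S$ is at least $t_1:=t_0/C_1$. By \eqref{C0}, $u\geq T+t_1$ on $\Sigma'_{t_0}$ when $T$ is large.

For an increasing smooth function $\zeta$ with $\zeta(T)=T$, we have $\mathcal E[\zeta(u')]=(1-\zeta')|\bar\nabla u'|$. If $\zeta'>1$ and $\zeta$ blows up at $T+t_0$, Lemma \ref{touch} gives $u\leq\zeta(u')$ on $\mathcal S$. If $0<\zeta'<1$ and $\zeta(T+t_0)\leq T+t_1$, it gives $u\geq\zeta(u')$. Taking limits,
\[\min(u',T+t_1)\leq u\leq u'\quad\text{on }\mathcal S.\]
Thus $u=u'$ on $\{u'<T+t_1\}$. This set contains all points at radial distance less than $d:=t_1/C_1$ outside $\Sigma_T$. Given a distant point $p$, choose an admissible $T$ close to $u(p)-Qd/2$. By \eqref{C0}, $p$ lies at radial distance $d/2+o(1)$ outside $\Sigma_T$. We conclude that, outside a compact set, $u$ is smooth, $u_r$ has a positive lower bound, and $\bar\nabla^iu$ is bounded for each $i\geq1$.

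\emph{Step 3: smooth convergence.} Let $K_1,\dots,K_j$ be Killing fields vanishing at $o$, and let $w=K_1\cdots K_ju$. We claim that each covariant derivative of $w$ grows at most polynomially in $r$. The case $j=0$ is Step 2. The linearization of $\mathcal E$ at $u$ is
\[Lw=\Div\big(|\bar\nabla u|^{-1}\nabla w\big)-\langle\nu,\bar\nabla w\rangle=H\big(H^{-2}\Delta w+\langle\mathbf b,\nabla w\rangle-\partial_tw\big).\]
Here $\nabla$ and $\Delta$ are taken along $\Sigma_t$, and $\mathbf b$ has bounded derivatives of all orders. Differentiate the identity $\mathcal E[u\circ\Phi]=0$ with respect to the isometry $\Phi$, $j$ times. This expresses $Lw$ as a polynomial in the first and second covariant derivatives of functions of the same kind with smaller $j$. Its coefficients are bounded together with their derivatives. By induction, $Lw$ and its derivatives grow polynomially. The maximum principle on the closed hypersurfaces $\Sigma_t$ gives polynomial growth of $w$, and interior parabolic estimates prove the claim.

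These Killing fields commute with $\partial_r$ and span $TS$. Hence every derivative $\partial_r^iD^ju$ grows at most polynomially. In \eqref{polar} for $u$, the coordinate components of $Y$, the function $q$, and all their derivatives are then $O(e^{-r})$. The equation $\mathcal E[u]=0$ becomes $u_r=h(r)+O(e^{-r})$, and this may be differentiated any number of times. So $F$ is smooth, and \eqref{C0} holds with all derivatives. Since $\log a(r)=Qr+\log(2^{-Q}|S|)+O(e^{-2r})$, the implicit function theorem gives
\[\rho-\frac tQ\to f:=-\frac1Q\big(F+\log(2^{-Q}|S|)\big)\quad\text{in }C^\infty(S).\]
The induced metric is $g_t=d\rho^2+\sinh^2\rho\,(\sigma_h+\cosh^2\rho\,\sigma_v)$, so $e^{2t/Q}g_t^{-1}\to4e^{-2f}\sigma_h^{-1}$.

\emph{Step 4: prescribing the limit.} Given $\bar f\in C^\infty(S)$, let $\Omega=\{r<R+\bar f(\theta)\}$. Its boundary is mean convex for large $R$, by \eqref{polar}. Apply Lemma \ref{barrier} with $U=\Omega$, radius $R+\min\bar f$, and $\varphi=-Q(R+\bar f)-\log(2^{-Q}|S|)$. It gives $F=\varphi+O(e^{-2R})$, that is, $f=R+\bar f+O(e^{-2R})$. \qed

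The functional $\mathcal Y$ is unchanged by adding constants and is lower semicontinuous under uniform convergence. So if $\mathcal Y(\bar f)>1$ and $R$ is large, the limit in Step 4 has $\mathcal Y(f)>1$, and it is not the limit of any family of geodesic spheres.

\subsection{Proof of Theorem \ref{willmore}}
In \eqref{weakmono}, let $\chi$ equal $1$ on $[0,T]$ and decrease linearly to $0$ on $[T,T+1]$. Let $T\to\infty$. Theorem \ref{main} and Proposition \ref{limit} give
\[Q(1-\mathcal Y(f))-\tilde m_0\geq\int_0^\infty\frac2{|h'|}\fint_{\Sigma_t}\mathcal D\,d\mu\,dt\geq0.\]
This is the first inequality, and \eqref{sobolev} gives the second.

Suppose that $\tilde m_0=0$. Then for almost every $t$ we have $\mathring A=0$ and $\alpha=(1+\tau)\beta$ almost everywhere on $\Sigma_t$. Lemma \ref{identity} gives $Z=0$ and $\tau\beta^2=1$. As $H\geq0$, $A$ is the shape operator of the sphere of radius $s=s(t)$. The Jacobi equation shows that $p\mapsto\exp_p(-s\nu)$ has zero weak differential on the regular part of $\Sigma_t$. Each component of the regular part is therefore an open subset of a sphere of radius $s$, and it is closed in the complement of the singular set. The singular set is too small to disconnect that sphere. So the component has area $a(s)=|\Sigma_t|$, and $\Omega_t$ is a ball.

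Letting $t\to0$, we find that $\Omega^*$ is a ball. Its boundary is nowhere minimal, so it lies in $\partial\Omega$ by (d). Equality then forces any other component of $\partial\Omega$ to be a closed minimal hypersurface, and there are none in $X$. Hence $\Omega=\Omega^*$. \qed

\section{The construction}
We now prove Theorem \ref{singular}. The next lemma reduces it to finding a star-shaped mean convex domain that is not outward minimizing.

\begin{lemma}\label{outmin}
Let $\partial\Omega$ be connected and mean convex. If its smooth flow exists for all time, then $\Omega$ is outward minimizing.
\end{lemma}
\begin{proof}
Glue $\partial\Omega\times[0,\infty)$ to $\bar\Omega$. The flow maps the resulting manifold to $X$ by a local homeomorphism, and we pull back the metric. The function $t$ is proper, and $|\bar\nabla t|=H$ is bounded by the maximum principle for \eqref{evolH}. So the pulled-back metric is complete, and the map is a covering. As $X$ is simply connected, the flow foliates $X\setminus\Omega$. Its unit normal has divergence $H>0$. The divergence theorem gives $|\partial U|\geq|\partial\Omega|$ for every bounded $U\supset\Omega$ with piecewise smooth boundary.
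\end{proof}

Our domain has two thin prongs that point in the radial direction, attached in the spirit of \cite{LM}. As $r$ grows, the factor $\cosh r$ in $\bar g$ flattens them into two nearby plates.

\subsection{A Euclidean model}
Let $\ell(y)=\log(1+e^{-y})$ and $p(y)=1+\ell^2/4$. Then $p$ decreases from $\infty$ to $1$. With $\varsigma=-\ell'=1-e^{-\ell}\in(0,1)$ we have $p'=-\ell\varsigma/2$ and $p''=\frac12\varsigma(\varsigma+\ell e^{-\ell})\leq\varsigma^2$. Hence
\[pp''\leq\varsigma^2+p'^2<1+p'^2.\]
So $\{|\xi|<p(y)\}\subset\mathbb R\times\mathbb R^{k+1}$ has mean convex boundary, and its mean curvature tends to $k$ as $y\to\infty$. This domain is $\{y<G_0(|\xi|)\}$, where
\[G_0(\varrho)=-\log\big(e^{2\sqrt{\varrho-1}}-1\big)\quad(\varrho>1),\qquad G_0(\varrho)=+\infty\quad(\varrho\leq1).\]
Fix a unit vector $e\in\mathbb R^{k+1}$. Put $\varrho_\pm=|\xi\mp Le|$ and $G=G_0(\varrho_+)+G_0(\varrho_-)$.

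We claim that $\mathcal M=\{y<G(\xi)\}$ has mean convex boundary for large $L$. As $\varrho\to\infty$, $G_0'\sim-\varrho^{-1/2}$ and $G_0''\sim\frac12\varrho^{-3/2}$. Choose $\Lambda$ large and write $\omega=\varrho_+^{-3/2}+\varrho_-^{-3/2}$. Where both $\varrho_\pm\geq\Lambda$,
\[-\Delta G\geq\omega/4,\qquad|\nabla^2G|\leq C\omega,\qquad|\nabla G|^2\leq C/\Lambda.\]
So $H>0$ there, whatever $L$ is. Where $\varrho_+\leq\Lambda$, the boundary is the image of $\{\varrho_+=p(y)\}$ under the shear $y\mapsto y+G_0(\varrho_-)$. Up to a translation, this shear tends to the identity in $C^2$ as $L\to\infty$. The piece being sheared has bounded curvature, and its mean curvature has a positive lower bound. The same applies where $\varrho_-\leq\Lambda$, which proves the claim.

Fix such an $L$. As $y\to\infty$, $\partial\mathcal M$ is smoothly asymptotic to the two cylinders $\varrho_\pm=1$.

\subsection{Proof of Theorem \ref{singular}}
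We choose constants $R,T$ large and $\delta,\eta$ small, in this order. Fix $\theta_0\in S$, and let $\gamma$ be the complete geodesic through $o$ in that direction. Let $(x,z)\in\mathbb R^m\times\mathbb R^k$ be horizontal and vertical orthonormal coordinates on $T_{\theta_0}S$. Introduce coordinates $(y,x,z)$ by
\[r=1+\delta y,\qquad\theta=\exp^\sigma_{\theta_0}\Big(\frac{\delta x}{\sinh1}+\frac{\delta z}{\sinh1\cosh1}\Big).\]
Near $\gamma(r_*)$, with $r_*\in[\frac12,R]$ and $y$ recentered, the metrics $\delta^{-2}\bar g$ converge smoothly as $\delta\to0$ to the flat metric
\begin{equation}\label{flat}dy^2+\frac{\sinh^2r_*}{\sinh^21}\big(|dx|^2+\kappa^2|dz|^2\big),\qquad\kappa=\frac{\cosh r_*}{\cosh1}.\end{equation}
The convergence is uniform in $r_*$. Put $\xi=(x_m,z)$, and let $e$ be the $x_m$ direction.

Let $\mathcal T$ be the intersection of $B_R$ with the tube of radius $T\delta$ about $\gamma$. On the part of $\mathcal T$ where $r\geq\frac12$ and $\theta$ is near $\theta_0$, the coordinates $(x,z)$ are bounded independently of $\delta$, and so $G$ is bounded below. Remove from this part the points with $y\geq G(\xi)$, and call what remains of $\mathcal T$ by the name $\Omega_0$. For small $\delta$ the removed points lie in $\{r\geq\frac34\}$.

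The hypersurface $y=G(\xi)$ is mean convex near $\bar{\mathcal T}$ when $\delta$ is small. To see this, take a sequence of its points with $\delta\to0$ and pass to a subsequence. If $y$ stays bounded, the rescaled limit is $\partial\mathcal M\times\mathbb R^{m-1}$ with the standard metric. If $y\to\infty$, it is a cylinder $\varrho_\pm=1$ with a metric \eqref{flat}. This is a cylinder over a $k$-dimensional ellipsoid. Both limits have $H>0$.

The tube and the ball are convex, contain $o$, and have mean convex boundaries. Thus $\Omega_0=\{\Phi_1,\Phi_2,\Phi_3<0\}$ for smooth functions $\Phi_i$ near $\bar{\mathcal T}$ that define the tube, the ball and the graph. Each zero set is mean convex, and $\partial_r\Phi_i>0$ on it. To round the corners, let
\[\Phi=\eta\log\sum_ie^{\Phi_i/\eta},\qquad\Omega=\{\Phi<0\}.\]
On $\partial\Omega$ the weights $\mu_i=e^{\Phi_i/\eta}$ sum to $1$, $\bar\nabla\Phi=\sum\mu_i\bar\nabla\Phi_i$, and
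\[|\bar\nabla\Phi|\,H=\sum_i\mu_i\tr_{\nu^\perp}\bar\nabla^2\Phi_i+\frac1\eta\sum_i\mu_i|\nabla\Phi_i|^2,\]
where $\nabla$ is the tangential gradient.

Take a sequence of boundary points with $\eta\to0$, along which the points and the weights converge. Call $i$ active if $\lim\mu_i>0$. Each active $\Phi_i$ vanishes at the limit point, so $\partial_r\Phi$ has a positive limit. If some active $\nabla\Phi_i$ does not tend to zero, then $H\to+\infty$. Otherwise all active gradients become positive multiples of $\nu$, and the first sum has a positive limit. Hence for small $\eta$ we have $\partial_r\Phi>0$ and $H>0$ on $\partial\Omega$. As $o\in\Omega$, the boundary is star-shaped and mean convex.

It remains to show that $\Omega$ is not outward minimizing. Take $r_*=R-1$, divide lengths in \eqref{flat} by $\sinh r_*/\sinh1$, and put $z'=\kappa z$. On a fixed compact set of this Euclidean space, and for $T$ large, $\Omega$ converges smoothly to
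\[\{(x_m-L)^2+|z'|^2/\kappa^2<1\}\cup\{(x_m+L)^2+|z'|^2/\kappa^2<1\}\]
as $\eta\to0$ and then $\delta\to0$. As $R\to\infty$ we have $\kappa\to\infty$, and this set converges to the two slabs $|x_m\mp L|<1$.

Add to the slabs the solid cylinder $\{|x_m|\leq L\}\times B^n_{nL}$, where $B^n_{nL}$ is a Euclidean ball in the other $n$ coordinates. This removes boundary area $2|B^n_{nL}|=2L|\partial B^n_{nL}|$ and adds only $(2L-2)|\partial B^n_{nL}|$. The ends of the cylinder lie inside the slabs, and its side meets their faces transversally. So the same addition strictly lowers the perimeter of $\Omega$ once $R,T,\delta,\eta$ are chosen as above. By Lemma \ref{outmin}, the smooth flow of $\partial\Omega$ cannot exist for all time. \qed

\end{document}
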